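# A short proof of the Goodair–Crisan–Lang theorems on maximal solutions of SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodair, Crisan and Lang proved two existence and uniqueness theorems for maximal strong solutions of abstract SPDEs with transport-type noise. We give a short proof of both, and of Goodair's later improvement of the blow-up criterion. The key observation is that processes which run until their norm explodes form a complete space. The maximal solution is therefore obtained directly as a limit in probability. Half of the original inequalities on the coefficients are not needed.

## 1. The theorem and its history

### Setting

Let $W$ be a cylindrical Brownian motion on a separable Hilbert space $\mathfrak U$, over a filtered probability space satisfying the usual conditions. For a Hilbert space $E$, we write $|\cdot|_E$ both for its norm and for the Hilbert–Schmidt norm of $L_2(\mathfrak U;E)$.

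Let $V\hookrightarrow H\hookrightarrow U$ be separable real Hilbert spaces, continuously and densely embedded. Let $A:[0,\infty)\times V\to U$ and $G:[0,\infty)\times V\to L_2(\mathfrak U;H)$ be Borel. Suppressing the time argument, we study
$$du=A(u)\,dt+G(u)\,dW.$$
We assume the following about the spaces.

- **(S1)** There is a bounded bilinear form $b:U\times V\to\mathbb R$ with $b(\phi,\psi)=\langle\phi,\psi\rangle_H$ whenever $\phi\in H$.
- **(S2)** There are finite-dimensional spaces $V_1\subset V_2\subset\dots\subset V$ whose $U$-orthogonal projections $P_n$ satisfy $\sup_n\|P_n\|_{H\to H}<\infty$ and $\varepsilon_n:=\|I-P_n\|_{H\to U}\to0$.

By density, $P_n\to I$ strongly on $U$.

Fix $\kappa>0$. We assume that for every $R$ there is a constant $C$ such that the following hold for $t\le R$, all $\eta\in H$, and all $\phi,\psi\in V$ with $|\phi|_U,|\psi|_U\le R$. We abbreviate
$$w=\phi-\psi,\quad \Delta A=A(\phi)-A(\psi),\quad \Delta G=G(\phi)-G(\psi),\quad h=1+|\phi|_H^2+|\psi|_H^2 .$$

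- **(A1)** $|A(\phi)|_U^2+|G(\phi)|_H^2\le C(1+|\phi|_V^2)$.
- **(A2)** $|\Delta G|_U\le C|w|_H$ and $|\langle\Delta A,\eta\rangle_U|\le C|\eta|_H(1+|\phi|_V+|\psi|_V)|w|_H$.
- **(A3)** $2\langle P_nA(\phi),\phi\rangle_H+|P_nG(\phi)|_H^2+\kappa|\phi|_V^2\le C(1+|\phi|_H^2)^2$ for all $n$ and $\phi\in V_n$.
- **(A4)** $2\langle\Delta A,w\rangle_U+|\Delta G|_U^2+\kappa|w|_H^2\le Ch|w|_U^2$.

For initial data in $U$, we also assume that $U\hookrightarrow X$ for a further separable Hilbert space $X$. We assume that $A,G$ extend to Borel maps on $[0,\infty)\times H$ with values in $X$ and $L_2(\mathfrak U;U)$, and that, with the same conventions but $\phi,\psi\in H$:

- **(B1)** $|A(\phi)|_X^2+|G(\phi)|_U^2\le C(1+|\phi|_H^2)$.
- **(B2)** $|\Delta A|_X^2\le Ch|w|_H^2$.
- **(B3)** $2\langle\Delta A,w\rangle_X+|\Delta G|_X^2\le Ch|w|_X^2$.

Separability is no restriction. For $V,H,U$ it follows from (S2), and by (B2) one may replace $X$ by the closure of $U$.

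### Solutions

We use the definitions of [1]. An *$H$-valued local solution* is a pair $(v,\sigma)$ in which $\sigma>0$ is a stopping time, $v$ is adapted and continuous in $H$, $\int_0^{T\wedge\sigma}|v|_V^2\,ds<\infty$ for all $T$, and
$$v_t=u_0+\int_0^{t\wedge\sigma}A(v)\,ds+\int_0^{t\wedge\sigma}G(v)\,dW\quad\text{in }U,\qquad t\ge0,\tag{1}$$
all almost surely. For a *$U$-valued local solution*, replace $(V,H,U)$ by $(H,U,X)$.

In either class, call $(v,\Gamma)$ *announced* if there are stopping times $\gamma_j\uparrow\Gamma$ such that each $(v_{\cdot\wedge\gamma_j},\gamma_j)$ is a local solution. An announced pair is a *maximal solution* if every announced $(v',\Gamma')$ with $\Gamma'\ge\Gamma$ a.s. has $\Gamma'=\Gamma$ a.s. It is *unique* if every maximal solution a.s. has the same lifetime and the same path before that time.

Extend $|\cdot|_V$ and $|\cdot|_H$ to $U$ by $+\infty$. Closed balls of $V$ and $H$ are weakly compact, hence closed in $U$. So both norms are lower semicontinuous on $U$, and Borel subsets of $V$ or $H$ are Borel in $U$. Consequently, if $v$ is adapted and continuous in $U$, then $v1_{\{v\in V\}}$ is progressively measurable in $V$, and likewise for $H$. The progressive measurability required in [1, Remark 3.11] is therefore automatic.

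**Theorem.** *Assume (S1), (S2) and (A1)–(A4).*

**(a)** *For every $\mathcal F_0$-measurable $u_0:\Omega\to H$ there is a unique $H$-valued maximal solution $(u,\zeta)$. It satisfies*
$$\sup_{t<\zeta}|u_t|_U^2+\int_0^\zeta|u|_H^2\,dt=\infty\quad\text{a.s. on }\{\zeta<\infty\}.\tag{2}$$
*In particular, $\sup_{t<\zeta}|u_t|_H^2+\int_0^\zeta|u|_V^2\,dt=\infty$ a.s. on that event.*

**(b)** *Assume also (B1)–(B3). For every $\mathcal F_0$-measurable $u_0:\Omega\to U$ there is a unique $U$-valued maximal solution $(u,\zeta)$, and it satisfies (2).*

This contains both main results of [1], Theorems 3.15 and 4.9. Indeed, the factors $c_t$ and $K$ of [1] are bounded when $t,|\phi|_U,|\psi|_U\le R$, so its hypotheses imply ours as follows.

| Here | Follows from, in [1] |
|---|---|
| (S1), (S2) | (3.1)–(3.3) |
| (A1), (A3), (A4) | (3.5), (3.8), (3.10), respectively |
| (A2) | (3.7), and (3.14) applied to unit vectors of $H$ |
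| (B1)–(B3) | (4.2)–(4.4) |

### Previous proofs

The proof in [1] begins with bounded data. It establishes moment bounds, a Cauchy property and equicontinuity at time zero for Galerkin approximations. A lemma of Glatt-Holtz and Ziane [2, Lemma 5.1] then gives a local solution. Zorn's lemma, a continuation argument and a partition of $\Omega$ give maximality, blow-up and general data. For part (b), this procedure is repeated for an intermediate class of solutions and then for $U$-valued ones.

The best later treatment I know is Goodair's. In [3, Proposition 6.1] he strengthens the lemma of [2] so that it reaches the blow-up time, at the price of assuming equicontinuity at all stopping times. In [4] he verifies this assumption and combines it with the results of [1] to obtain (2) in part (a). That proof still uses the moment estimates of [1] and the reduction to bounded data.

### What is new

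The new ingredient is Lemma 2: **the Cauchy property alone produces a limit with positive lifetime, defined all the way up to blow-up.** It rests on the elementary inequality (4). It removes the equicontinuity estimates, Zorn's lemma, the continuation argument and the intermediate class of solutions.

Lemma 2 needs only convergence in probability. So we use no moment estimates, no Burkholder–Davis–Gundy inequality and no reduction to bounded data. As a by-product, eight of the sixteen inequalities imposed on the coefficients in [1] are never used: (3.6), (3.9), (3.11)–(3.13) and (4.5)–(4.7). Neither is the pairing (4.1).

The following ideas are borrowed.

- Comparing Galerkin approximations up to exit times, and extracting a fast subsequence, come from [2].
- Estimating in $H$ while comparing in $U$, and approximating the data in part (b), come from [1].
- Lemma 1 is a known kind of stochastic Gronwall inequality; see [5, 6, 7].
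- Metrics on paths with blow-up appear, for example, in [8, §1.5.1].
- Step 4 below proves a special case of the continuity theorem in [9].

Besides basic martingale theory and functional analysis, we use two textbook facts; see [10, Chapters 4 and 7].

**Itô's formula.** If $dx=\alpha\,dt+\beta\,dW$ in a Hilbert space $E$, with progressive coefficients and $\int(|\alpha|_E+|\beta|_E^2)\,dt<\infty$ a.s., then $d|x|_E^2=(2\langle\alpha,x\rangle_E+|\beta|_E^2)\,dt+dM$ for a continuous local martingale $M$.

**Finite-dimensional SDEs.** Suppose the coefficients of an SDE in $\mathbb R^d$ driven by $W$ are Borel, and on each bounded subset of $[0,\infty)\times\mathbb R^d$ are bounded and uniformly Lipschitz in space. Then for any $\mathcal F_0$-measurable initial value there is a solution up to a stopping time $\zeta>0$, with unbounded path on $\{\zeta<\infty\}$. This is the usual localization of the Lipschitz existence theorem.

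## 2. Two lemmas

**Lemma 1 (Gronwall in probability).** *Let $\tau$ be a bounded stopping time. Let $Z\ge0$ be continuous and adapted, with $dZ=a\,dt+dM$ on $[0,\tau]$ for a continuous local martingale $M$. Suppose*
$$a+y\le gZ+f\quad\text{a.e. on }[0,\tau],\qquad\int_0^\tau g\,dt\le L,$$
*where $y,g,f\ge0$ are progressive and pathwise integrable, and $L$ is a constant. Put*
$$\xi=Z_0+\int_0^\tau f\,dt,\qquad\Xi=\sup_{t\le\tau}Z_t+\int_0^\tau y\,dt.$$
*Then, for all $\delta,\lambda>0$,*
$$\mathbb P(\Xi>\lambda)\le 2e^L\delta/\lambda+\mathbb P(\xi>\delta).$$
*Hence, along any family with a common $L$, if $\xi$ is bounded in probability, tends to zero in probability, or vanishes a.s., then the same holds for $\Xi$.*

*Proof.* Let $q_t=\exp(-\int_0^tg\,ds)$ and $N_t=\int_0^{t\wedge\tau}q\,dM$. For $t\le\tau$, the product rule gives
$$0\le e^{-L}\Big(Z_t+\int_0^ty\,ds\Big)\le q_tZ_t+\int_0^tqy\,ds\le\xi+N_t .$$
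On $\{\xi\le\delta,\ \Xi>\lambda\}$, the continuous local martingale $\delta+N$ therefore reaches $e^{-L}\lambda/2$ without becoming negative. Stopped at $\inf\{t:\delta+N_t<0\}$, it is a nonnegative supermartingale starting from $\delta$. By the maximal inequality, this event has probability at most $2e^L\delta/\lambda$. ∎

Taking $Z=|\int_0^\cdot\beta\,dW|^2$ and $f=|\beta|^2$ recovers a familiar fact. Stochastic integrals tend to zero uniformly on $[0,\tau]$ in probability whenever $\int_0^\tau|\beta|^2dt\to0$ in probability.

We now introduce the space in which we take limits. The Banach space $C([0,t];U)\cap L^2(0,t;H)$ has the norm
$$\|u\|_t=\sup_{s\le t}|u_s|_U+\Big(\int_0^t|u|_H^2\,ds\Big)^{1/2}.$$
An *explosive process* $(u,\zeta)$ consists of a stopping time $\zeta\in(0,\infty]$ and an adapted process with paths in $C([0,\zeta);U)\cap L^2_{\rm loc}([0,\zeta);H)$, such that a.s.
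$$\rho_u(t):=t+\|u\|_t\longrightarrow\infty\quad\text{as }t\uparrow\zeta .$$
This last condition is exactly (2). For $t\ge\zeta$ set $u_t=0$ and $\rho_u(t)=\infty$. Then $\rho_u:[0,\infty)\to[0,\infty]$ is continuous, nondecreasing and adapted.

For $R\in\mathbb N$ put $\tau_R(u)=\inf\{t:\rho_u(t)\ge R\}$. These stopping times may be zero. They satisfy $\tau_R(u)<\zeta$ and $\tau_R(u)\uparrow\zeta$, and
$$\tau_R(u)\le R,\qquad |u_t|_U\le R\ \text{ for }t<\tau_R(u),\qquad\int_0^{\tau_R(u)}|u|_H^2\,dt\le R^2.\tag{3}$$
For two explosive processes define
$$d_R(u,v)=\|u-v\|_{\tau_R(u)\wedge\tau_R(v)} .$$
This is finite and nondecreasing in $R$.

**Lemma 2 (completeness).** *Let $u^n$ be explosive processes such that, for every $R$, $d_R(u^n,u^m)\to0$ in probability as $m,n\to\infty$. Then there are an explosive process $(u,\zeta)$ and a subsequence along which, almost surely and for every $R$,*
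$$\tau_R(u)\le\tau_{R+1}(u^n)\ \text{ for all large }n,\qquad\|u^n-u\|_{\tau_R(u)}\to0 .$$

*Proof.* Any two explosive processes satisfy
$$\sup_{t\ge0}\big|\rho_u(t)\wedge R-\rho_v(t)\wedge R\big|\le d_R(u,v).\tag{4}$$
Indeed, up to time $\sigma=\tau_R(u)\wedge\tau_R(v)$ this is the triangle inequality. At time $\sigma$, one of $\rho_u,\rho_v$ is at least $R$, so both are at least $R-d_R(u,v)$. By monotonicity, both truncated functions stay in $[R-d_R(u,v),R]$ from then on.

Pass to a subsequence with $\mathbb P\big(d_n(u^n,u^{n+1})>2^{-n}\big)\le2^{-n}$. By Borel–Cantelli, almost surely
$$\sum_n d_R(u^n,u^{n+1})<\infty\quad\text{for every }R.\tag{5}$$
Fix such an outcome. By (4), $\rho_{u^n}\wedge R$ converges uniformly for every $R$. Hence $\rho_{u^n}$ converges pointwise to a continuous nondecreasing function $\rho:[0,\infty)\to[0,\infty]$. Also $\rho(0)<\infty$, because $|u_0^n-u_0^{n+1}|_U\le d_1(u^n,u^{n+1})$ is summable. By continuity,
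$$\zeta:=\inf\{t:\rho(t)=\infty\}>0,\qquad \rho(t)\to\infty\ \text{ as }t\uparrow\zeta .$$

Given $t<\zeta$, choose $R>\rho(t)$. Then $t<\tau_R(u^n)$ for all large $n$, so by (5) the sequence $u^n$ converges in $\|\cdot\|_t$. This defines $u$ on $[0,\zeta)$, with $\rho_u=\rho$.

The process $\rho$ is adapted and $\{\zeta\le t\}=\{\rho(t)=\infty\}$, so $\zeta$ is a stopping time. Thus $u_t=\lim_n u^n_t1_{\{t<\zeta\}}$ is adapted, and $(u,\zeta)$ is an explosive process.

Finally, $\tau=\tau_R(u)$ is less than $\zeta$, so $\|u^n-u\|_\tau\to0$. Either $\tau=0$ or $\rho_{u^n}(\tau)\to\rho(\tau)=R$. In both cases $\tau\le\tau_{R+1}(u^n)$ for all large $n$. ∎

Call an explosive process an *explosive $H$-solution* if each pair $(u_{\cdot\wedge\tau_R(u)},\tau_R(u))$ satisfies the definition of an $H$-valued local solution, except that $\tau_R(u)$ may vanish. Define *explosive $U$-solutions* likewise. Sections 3 and 4 construct such solutions. Section 5 shows that they are the unique maximal solutions.

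Below, $C$ denotes deterministic constants that may depend on $R$ but not on the approximation indices. We use $w,\Delta A,\Delta G,h$ for whichever two processes are being compared. Before their exit times, (3) makes the hypotheses applicable and gives $\int h\,dt\le C$. So Lemma 1 can always be used with $g=Ch$, and with $L$ depending only on $R$.

## 3. Existence for data in $H$

By (A1), (A2) with $\eta\in V_n$, and equivalence of norms on $V_n$, the Galerkin equation
$$du^n=P_nA(u^n)\,dt+P_nG(u^n)\,dW,\qquad u^n_0=P_nu_0,$$
has locally bounded, locally Lipschitz coefficients on $V_n$. Its solution $u^n$ is therefore an explosive process. Put
$$\mathcal E(v,t)=\sup_{s\le t}|v_s|_H^2+\int_0^t|v|_V^2\,ds,\qquad\mathcal E_n^R=\mathcal E\big(u^n,\tau_R(u^n)\big).$$

**Step 1. For each $R$, the sequence $(\mathcal E_n^R)_n$ is bounded in probability.**

By Itô's formula and (A3), Lemma 1 applies on $[0,\tau_R(u^n)]$ with
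$$Z=1+|u^n|_H^2,\qquad y=\kappa|u^n|_V^2,\qquad g=C(1+|u^n|_H^2),\qquad f=0 .$$
By (3) we may take $L=C(R+R^2)$. By (S2), $\xi\le1+C|u_0|_H^2$ for all $n$, and the claim follows.

**Step 2. For each $R$, $d_R(u^n,u^m)\to0$ in probability.**

Let $m<n$, $w=u^n-u^m\in V_n$ and $Q=I-P_m$. We work up to time $\tau_R(u^n)\wedge\tau_R(u^m)$. Since $P_n-P_m=P_nQ$,
$$dw=P_n\big(\Delta A+QA(u^m)\big)dt+P_n\big(\Delta G+QG(u^m)\big)dW .$$
Both $P_n$ and $Q$ are orthogonal projections in $U$. So the drift of $|w|_U^2$ is at most $2\langle\Delta A,w\rangle_U+|\Delta G|_U^2+f$, where
$$f=2|A(u^m)|_U|Qw|_U+2|\Delta G|_U|QG(u^m)|_U+|QG(u^m)|_U^2 .$$
By (S2) and (A1), $f\le C\varepsilon_m(1+|u^n|_V^2+|u^m|_V^2)$. By (A4), Lemma 1 applies with $Z=|w|_U^2$, $y=\kappa|w|_H^2$, $g=Ch$, and
$$\xi\le\varepsilon_m^2|u_0|_H^2+C\varepsilon_m\big(R+\mathcal E_n^R+\mathcal E_m^R\big).$$
By Step 1, $\xi\to0$ in probability as $m,n\to\infty$. This proves the claim.

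**Step 3. The limit solves the equation.**

Take $(u,\zeta)$ and the subsequence from Lemma 2. Fix $R$, and put $\tau=\tau_R(u)$ and $\sigma_n=\tau\wedge\tau_{R+1}(u^n)$. Almost surely,
$$\sigma_n=\tau\ \text{ for all large }n,\qquad\|u^n-u\|_{\sigma_n}\to0.\tag{6}$$
Lower semicontinuity of the norms and Fatou's lemma give $\mathcal E(u,\tau)\le\liminf_n\mathcal E_n^{R+1}$. Hence
$$\mathbb P(\mathcal E(u,\tau)>\lambda)\le\sup_n\mathbb P(\mathcal E_n^{R+1}>\lambda),$$
and Step 1 shows that $\mathcal E(u,\tau)<\infty$ a.s. By (A1), the integrals in (1) are well defined for $u$ up to time $\tau$.

For $\eta\in V_k$ and $n\ge k$, the projections disappear from the tested Galerkin equation:
$$\langle u^n_{t\wedge\sigma_n},\eta\rangle_U=\Big\langle u_0+\int_0^{t\wedge\sigma_n}A(u^n)\,ds+\int_0^{t\wedge\sigma_n}G(u^n)\,dW,\ \eta\Big\rangle_U .$$
Comparing $u^n$ with $u$, we get from (A2) and Cauchy–Schwarz
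$$\int_0^{\sigma_n}|\langle\Delta A,\eta\rangle_U|\,ds\le C|\eta|_H\big(R+\mathcal E_n^{R+1}+\mathcal E(u,\tau)\big)^{1/2}\|u^n-u\|_{\sigma_n},$$
$$\int_0^{\sigma_n}|\Delta G|_U^2\,ds\le C\|u^n-u\|_{\sigma_n}^2 .$$
Both bounds tend to zero in probability, by (6) and Step 1. Using (6) again, the tested equation holds with $(u,\tau)$ in place of $(u^n,\sigma_n)$. Since $\bigcup_kV_k$ contains a countable dense subset of $U$, the pair $(u_{\cdot\wedge\tau},\tau)$ satisfies (1).

**Step 4. The limit is continuous in $H$ on $[0,\tau]$.**

By (S2), the embedding $H\hookrightarrow U$ is a norm limit of finite-rank operators, so it is compact. By (S1), $|\phi|_H^2\le\|b\|\,|\phi|_U|\phi|_V$, so $V\hookrightarrow H$ is compact too. The spectral theorem gives an orthonormal basis $(e_j)$ of $H$ which is also an orthogonal basis of $V$.

Define bounded operators $S_k:U\to V$ by $S_k\phi=\sum_{j\le k}b(\phi,e_j)e_j$. On each of $H$ and $V$, the operator $S_k$ is the orthogonal projection onto the span of $e_1,\dots,e_k$.

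For $l<k$ let $D=S_k-S_l$. The definition gives $\langle D\phi,D\psi\rangle_H=b(\phi,D\psi)$ for $\phi,\psi\in U$. Apply $D$ to (1). The drift of $Z=|Du|_H^2$ is then
$$2b(A(u),Du)+|DG(u)|_H^2\ \le\ f_l:=2\|b\|\,|A(u)|_U|(I-S_l)u|_V+|(I-S_l)G(u)|_H^2 .$$
By (A1), finiteness of $\mathcal E(u,\tau)$ and dominated convergence, $\int_0^\tau f_l\,dt\to0$ a.s. Also $Z_0\le|(I-S_l)u_0|_H^2\to0$. Lemma 1 with $g=y=0$ gives
$$\sup_{t\le\tau}|S_ku_t-S_lu_t|_H\to0\quad\text{in probability as }k,l\to\infty .$$
So a subsequence of the $H$-continuous processes $S_ku$ converges a.s. in $H$, uniformly on $[0,\tau]$. Its limit is $u$, because $u_t\in H$ for every $t\le\tau$.

Thus $(u,\zeta)$ is an explosive $H$-solution.

## 4. Existence for data in $U$

Assume (B1)–(B3), and let $u_0$ take values in $U$. Let $u^n$ now be the explosive $H$-solution with initial value $P_nu_0$, constructed in Section 3.

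These processes lie in $V$ for almost every time before explosion, so (A4) applies to $w=u^n-u^m$. Use Lemma 1 up to $\tau_R(u^n)\wedge\tau_R(u^m)$, with $Z=|w|_U^2$, $y=\kappa|w|_H^2$, $g=Ch$ and $f=0$. Since $\xi=|P_nu_0-P_mu_0|_U^2\to0$, we get $d_R(u^n,u^m)\to0$ in probability.

Lemma 2 gives an explosive process $(u,\zeta)$ and a subsequence satisfying (6), with $\tau$ and $\sigma_n$ defined as before. The process $u$ already has the regularity of a $U$-valued solution, and its integrals are well defined by (B1).

Now put $w=u^n-u$. By (B2) and (B3), before time $\sigma_n$,
$$|\Delta A|_X\le Ch^{1/2}|w|_H,\qquad|\Delta G|_X^2\le Ch|w|_X^2+2|\Delta A|_X|w|_X .$$
Since $\int_0^{\sigma_n}h\,ds\le C$ and $|w|_X\le C|w|_U$, it follows that
$$\int_0^{\sigma_n}|\Delta A|_X\,ds\le C\|w\|_{\sigma_n},\qquad\int_0^{\sigma_n}|\Delta G|_X^2\,ds\le C\|w\|_{\sigma_n}^2 .$$
By (6), the equation for $u^n$, stopped at $\sigma_n$, passes to the limit in $X$ in probability. Thus $(u,\zeta)$ is an explosive $U$-solution.

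## 5. An explosive solution is the unique maximal solution

Let $(u,\zeta)$ be the explosive solution from Section 3 in case (a), or from Section 4 in case (b). It satisfies (2) by definition.

The stopping times $\theta_j=\inf\{t:\rho_u(t)\ge|u_0|_U+j\}$, $j\ge1$, are positive and increase to $\zeta$. Also $\theta_j\le\tau_R(u)$ on the event $\{|u_0|_U+j\le R\}$, and these events exhaust $\Omega$ as $R\to\infty$. So each $(u_{\cdot\wedge\theta_j},\theta_j)$ is a local solution, and $(u,\zeta)$ is announced.

Let $(v,\sigma)$ be any local solution of the same class with initial value $u_0$. Apply Lemma 1 up to
$$\sigma\wedge\tau_R(u)\wedge\inf\{t:\|v\|_{t\wedge\sigma}\ge R\},$$
with $g=Ch$ and $y=f=0$. In case (a), take $Z=|u-v|_U^2$ and use (A4). In case (b), take $Z=|u-v|_X^2$ and use (B3). Since $\xi=0$, we have $u=v$ up to this time. Letting $R\to\infty$ gives $u=v$ on $[0,\sigma\wedge\zeta)$ a.s.

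On $\{\zeta<\sigma\}$ this yields $\rho_u(t)\le\zeta+\|v\|_\zeta<\infty$ for all $t<\zeta$, which contradicts explosion. Hence $\sigma\le\zeta$ a.s.

Apply this to an announcing sequence of any announced pair $(v,\Gamma)$. We obtain, almost surely,
$$\Gamma\le\zeta\qquad\text{and}\qquad v=u\ \text{ on }[0,\Gamma).$$
So $(u,\zeta)$ is maximal. If $(v,\Gamma)$ is also maximal, then $\Gamma\le\zeta$ forces $\Gamma=\zeta$, which proves uniqueness. This completes the proof of the Theorem. ∎

## References

1. D. Goodair, D. Crisan, O. Lang, *Existence and uniqueness of maximal solutions to SPDEs with applications to viscous fluid equations*, arXiv:2209.09137 (2022). Numbering refers to the arXiv text.
2. N. Glatt-Holtz, M. Ziane, *Strong pathwise solutions of the stochastic Navier–Stokes system*, Adv. Differential Equations 14 (2009), 567–600.
3. D. Goodair, *Weak and strong solutions to nonlinear SPDEs with unbounded noise*, arXiv:2401.10076.
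4. D. Goodair, *Improved blow-up criterion in a variational framework for nonlinear SPDEs*, arXiv:2408.11678.
5. É. Lenglart, *Relation de domination entre deux processus*, Ann. Inst. H. Poincaré B 13 (1977), 171–179.
6. M. Scheutzow, *A stochastic Gronwall lemma*, arXiv:1304.5424.
7. S. Geiss, *Sharp convex generalizations of stochastic Gronwall inequalities*, arXiv:2112.05047.
8. A. Chandra, I. Chevyrev, M. Hairer, H. Shen, *Langevin dynamic for the 2D Yang–Mills measure*, arXiv:2006.04987.
9. N. V. Krylov, B. L. Rozovskii, *Stochastic evolution equations*, in *Stochastic Differential Equations: Theory and Applications*, World Scientific, 2007, 1–69.
10. G. Da Prato, J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, 2nd ed., Cambridge University Press, 2014.
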